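\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=25mm]{geometry}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{Gr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Cluster deep loci and leaf removal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Castronovo, Gorsky, Simental and Speyer proved that, for a family of quivers
covering the simply laced finite types and the Grassmannians $\Gr(2,n)$ and
$\Gr(3,n)$, a point of the cluster variety lies in a cluster torus exactly when no
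nontrivial cluster automorphism fixes it. We give a short proof by induction,
removing a leaf of the quiver at each step. The argument treats all choices of
frozen variables at once, and uses neither braid varieties nor weaves. The same
inductive step extends the theorem to the quivers of all positive braids, and thus
to the top positroid stratum of every Grassmannian.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Points outside every chart}

Let $A$ be a skew-symmetric cluster algebra over $\C$ with invertible frozen
variables, and let $\A=\Spec A$. Each seed gives an open torus in $\A$, and the
points missed by all of these tori form the deep locus $\cD(\A)$. Symmetry is one
source of such points. The group $\Aut(A)$ of automorphisms that rescale the cluster
variables acts freely on each torus, so the set $\cS(\A)$ of points with nontrivial
stabilizer lies inside $\cD(\A)$. Castronovo, Gorsky, Simental and Speyer \cite{CGSS}
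call the points of $\cD(\A)\setminus\cS(\A)$ \emph{mysterious}.

For $k,l\geq 0$, let $Q_{k,l}$ be the quiver with two rows
$c_1\to\cdots\to c_{k+l}$ and $d_1\to\cdots\to d_k$, joined by arrows $d_i\to c_i$
for $1\le i\leq k$ and $c_{i+1}\to d_i$ for $1\le i<k$. Write $\A(m,n)$ for the top
open positroid stratum of $\Gr(m,n)$. The main result of \cite{CGSS} is the following.

\begin{theorem}[{\cite[Theorem 1.2]{CGSS}}]\label{thm:main}
Suppose that $A$ has a seed with principal part $Q_{k,l}$ for some $k,l\geq0$, the
frozen part being arbitrary. Then $\cD(\A)=\cS(\A)$. In particular, this equality
holds for
\begin{enumerate}
\item every cluster algebra of simply laced finite type, and
\item the varieties $\A(2,n)$ and $\A(3,n)$.
\end{enumerate}
\end{theorem}

\subsection{A proof via leaves}

The proof in \cite{CGSS} reduces to one choice of frozen variables, realizes $\A$ as
a braid variety, and identifies $\Aut(A)$ with a torus acting on flags. It then
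builds a Demazure weave adapted to the given point, through matrix computations and
a case analysis modulo $3$.

We work directly with exchange relations. Let $s$ be a leaf of the principal part
$Q$, with neighbor $u$, and suppose that $u$ is a sink or a source of $Q-s$. Given a
point $p$, look at the variable $x_s$ and its mutation $x_s'$. If one of them is
nonzero at $p$, then after at most two mutations we can freeze $s$ without changing
the stabilizer of $p$. If both vanish, we discard $s$ and freeze $u$: a cluster torus
or a stabilizer for the smaller algebra then yields one for $A$. So the statement for
$Q$ follows from the statements for $Q-s$ and $Q-s-u$
(Proposition~\ref{prop:leaf}). For the quivers we need, at most three mutations
exhibit such a leaf (Proposition~\ref{prop:strips}).

These two propositions rely only on the Laurent phenomenon and on the standard
description of $\Aut(A)$ in one seed. No result of \cite{CGSS} is used, and the proof
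of Theorem~\ref{thm:main} is complete at the end of Section~\ref{sec:strips}.

\subsection{Beyond three strands}

The inductive step does not depend on the number of rows of the quiver. In
Section~\ref{sec:braids} we use this to prove a generalization anticipated in the
introduction of \cite{CGSS}.

\begin{theorem}\label{thm:braids}
Suppose that $A$ has a seed whose principal part is the quiver $Q_\beta$ of a
positive braid word $\beta$, on any number of strands. Then $\cD(\A)=\cS(\A)$. This
applies to $\A(m,n)$ for all $m$ and $n$.
\end{theorem}

By \cite[Section 4]{CGSS}, the locus $\cS(\A(m,n))$ is empty exactly when
$\gcd(m,n)=1$. So these are exactly the cases in which cluster tori cover $\A(m,n)$.

\subsection{Related work}

The closest earlier work is that of Neville and Simental \cite{NS}. They prove by
mutations that tree quivers have no mysterious points, which gives part (1) of
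Theorem~\ref{thm:main}, and they find acyclic quivers that do have such points. Two
of our ingredients appear in their proof: the freezing criterion of
Lemma~\ref{lem:freeze}(b), and the use of two consecutive mutations to remove a zero,
as in \eqref{eq:w}. Their argument is global. It uses the presentation of an acyclic
cluster algebra, and it builds stabilizers by propagating along the tree. Our main
addition is Case~3 of Proposition~\ref{prop:leaf}, which replaces this propagation by
a second use of the inductive hypothesis and thereby allows oriented cycles.

The recursion from $Q$ to $Q-s$ and $Q-s-u$ is the leaf recurrence that Galashin and
Lam \cite{GL} use to count points. The way we carry the equality of $A$ with its
upper cluster algebra through the induction, including Lemma~\ref{lem:delete}, adapts
an argument of Muller \cite{Mul}. The choice between two seeds in Case~2 of
Proposition~\ref{prop:leaf} is analogous to the choice between two weaves in
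\cite[Section 5]{CGSS}. For deep points of cluster algebras from surfaces, and for
the remaining finite types, see Beyer and Muller \cite{BM} and Tyler \cite{Tyl}.

\section{Cluster varieties}\label{sec:setup}

Here we fix notation and state the two standard facts that we use.

\subsection{Cluster algebras}

Quivers are finite and have no loops or oriented $2$-cycles. A seed $t$ is a quiver,
each of whose vertices is mutable or frozen, together with algebraically independent
variables $x_v$ indexed by all the vertices. These variables form the \emph{cluster}
of $t$. The mutation $\mu_v$ at a mutable vertex $v$ adds an arrow $i\to j$ for each
path $i\to v\to j$, reverses the arrows at $v$, and cancels $2$-cycles; arrows between
frozen vertices are ignored. It replaces $x_v$ by the element $x_v'$ with
\[
x_vx_v'=\prod_{i\to v}x_i+\prod_{v\to j}x_j .
\]
The two terms on the right are the \emph{exchange monomials} at $v$.

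The cluster algebra $A$ is generated over $\C$ by the variables of all seeds
obtained from $t$ by mutations, and by the inverses of the frozen variables. The upper
cluster algebra $U$ is the intersection of the Laurent polynomial rings in the
clusters of these seeds. The Laurent phenomenon \cite[Theorem 3.1]{FZ1} is the
inclusion $A\subseteq U$. A point $p$ of $\A$ is a $\C$-algebra homomorphism
$A\to\C$, written $f\mapsto f(p)$. It lies in the \emph{cluster torus} of a seed if no
variable of that seed vanishes at $p$. Frozen variables vanish nowhere.

The \emph{principal part} $Q$ of a seed is the full subquiver on its mutable vertices.
We write $Q-s$ for the result of deleting a vertex $s$; this operation commutes with
mutation at any other vertex. A vertex of $Q$ is \emph{isolated} if it meets no arrow
of $Q$, and is a \emph{leaf} if it meets exactly one. It is a \emph{sink}
(resp.\ \emph{source}) if no arrow of $Q$ leaves (resp.\ enters) it. These conditions
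put no restriction on arrows to or from frozen vertices.

\subsection{Cluster automorphisms}

The group $\Aut(A)$ consists of the automorphisms of $A$ that multiply each variable
of each seed by a scalar. An element is determined by its effect on one cluster.

\begin{lemma}[{\cite[Lemma 2.3]{GSV}, \cite[Proposition 5.1]{LS}}]\label{lem:aut}
A rescaling of the variables of one seed by nonzero scalars defines an element of
$\Aut(A)$ if and only if, at each mutable vertex, it multiplies the two exchange
monomials by the same scalar.
\end{lemma}

If $g\in\Aut(A)$ fixes $p$, then it fixes every variable that is nonzero at $p$. We
use this repeatedly. It shows that $\cS(\A)\subseteq\cD(\A)$. A point is thus
\emph{not} mysterious if and only if it lies in a cluster torus or is fixed by some
$g\neq1$.

\section{The deep locus and leaves}\label{sec:leaves}

This section contains the inductive step. The property to be proved is the following.

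\begin{definition}
A quiver $Q$ is \emph{transparent} if every cluster algebra $A$ having a seed with
principal part $Q$ satisfies $A=U$ and has no mysterious points.
\end{definition}

Transparency depends only on the mutation class of $Q$. The empty quiver is
transparent, since then $\A$ is a single cluster torus. For the rest of this section,
$t$ is a seed of $A$ with principal part $Q$, and $s$ is a vertex of $Q$. We put
$x=x_s$ and $x'=x_s'$.

\subsection{Freezing and deleting a vertex}

\begin{lemma}\label{lem:freeze}
Suppose that $Q-s$ is transparent.
\begin{itemize}
\item[(a)] We have $U\subseteq A[x^{-1}]$.
\item[(b)] If $x$ and the variables at all neighbors of $s$ are nonzero at $p$, then
$p$ is not mysterious.
\end{itemize}
\end{lemma}

\begin{proof}
Let $A^\dagger$ and $U^\dagger$ be the algebras of the seed obtained from $t$ by
freezing $s$. Each cluster of $A^\dagger$ is a cluster of $A$, so
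$A\subseteq U\subseteq U^\dagger=A^\dagger\subseteq A[x^{-1}]$. This proves (a), and
shows that $A^\dagger=A[x^{-1}]$.

In (b), we may therefore view $p$ as a point of $\Spec A^\dagger$. If it lies in a
cluster torus there, we are done. Otherwise it is fixed by some
$1\ne g\in\Aut(A^\dagger)$. Then $g$ fixes the variables at the neighbors of $s$, and
hence both exchange monomials at $s$. By Lemma~\ref{lem:aut}, $g\in\Aut(A)$.
\end{proof}

Now let $A^\circ$ and $U^\circ$ be the algebras of the seed obtained from $t$ by
freezing the neighbors of $s$ and deleting $s$. Mutations away from $s$ and its
neighbors do not change the exchange relation at $s$. So if $\mathbf z$ is a cluster
of $A^\circ$, then $\mathbf z\cup\{x\}$ and $\mathbf z\cup\{x'\}$ are both clusters
of $A$.

\begin{lemma}\label{lem:delete}
We have $U\subseteq U^\circ[x,x']$.
\end{lemma}

\begin{proof}
Let $K$ be the fraction field of $A^\circ$. Since $U\subseteq K[x^{\pm1}]$ and
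$xx'\in K^\times$, each $f\in U$ has a unique expression
\[
f=\sum_{m\geq0}f_m\,x^m+\sum_{m>0}f_{-m}\,(x')^m
\]
with coefficients in $K$. Let $\mathbf z$ be a cluster of $A^\circ$. As $f$ is a
Laurent polynomial in $\mathbf z\cup\{x\}$, the coefficients of the first sum are
Laurent polynomials in $\mathbf z$. Using $\mathbf z\cup\{x'\}$, so are those of the
second sum. Hence all coefficients lie in $U^\circ$.
\end{proof}

\begin{corollary}\label{cor:isolated}
If $s$ is isolated and $Q-s$ is transparent, then $Q$ is transparent.
\end{corollary}

\begin{proof}
Here $U^\circ=A^\circ\subseteq A$, so $A=U=A^\circ[x,x']$ by Lemma~\ref{lem:delete}.
If $x(p)\neq0$ or $x'(p)\neq0$, apply Lemma~\ref{lem:freeze}(b) to $t$ or $\mu_st$.
Otherwise $p$ is fixed by the cluster automorphism that negates $x$ and $x'$ and is
the identity on $A^\circ$; it exists by Lemma~\ref{lem:aut}.
\end{proof}

\subsection{Removing a leaf}

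\begin{proposition}\label{prop:leaf}
Let $s$ be a leaf of $Q$, with neighbor $u$. Assume that
\begin{itemize}
\item[(i)] $Q-s$ and $Q-s-u$ are transparent, and
\item[(ii)] after some mutations at vertices other than $s$ and $u$, the vertex $u$
is a sink or a source of $Q-s$.
\end{itemize}
Then $Q$ is transparent.
\end{proposition}

\begin{proof}
Mutations away from $s$ and $u$ keep $s$ a leaf attached to $u$, and they preserve
(i). The only effect of $\mu_s$ on $Q$ is to reverse the arrow at $s$. So we may
assume that $u$ is a sink or a source of $Q-s$, and that the arrow is $s\to u$. Put
$y=x_u$ and $y'=x_u'$. The exchange relations at $s$ and $u$ read
\begin{equation}\label{eq:exchange}
xx'=b+ay,\qquad yy'=Mx+N.
\end{equation}
Here $a,b$ are monomials in frozen variables, and $M,N$ are monomials in the variables
of $t$ other than $x,y$. By our assumption on $u$, at least one of $M,N$ involves only
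frozen variables. Set
\begin{equation}\label{eq:w}
w:=\frac{bM+Nx'}{y}=\frac{by'+aN}{x};
\end{equation}
both fractions equal $(bMx+bN+aNy)/xy$. Before $2$-cycles are cancelled, the first
numerator is the sum of the exchange monomials at $u$ in $\mu_st$, and the second is
the sum of those at $s$ in $\mu_ut$. Cancellation divides these sums by factors of
$b$. Hence, up to units, $w$ is both the variable at $u$ in $\mu_u\mu_st$ and the
variable at $s$ in $\mu_s\mu_ut$. In particular $w\in A$.

The algebra $A^\circ$ has principal part $Q-s-u$, so Lemma~\ref{lem:delete} and (i)
give
\begin{equation}\label{eq:cover}
A\subseteq U\subseteq A^\circ[x,x']\subseteq A[y^{-1}].
\end{equation}
Also $U\subseteq A[x^{-1}]$ by Lemma~\ref{lem:freeze}(a). Since $xx'-ay=b$ is a unit,
$x$ and $y$ generate the unit ideal of $A$, and so $A[x^{-1}]\cap A[y^{-1}]=A$. Thus
$A=U$. It remains to show that a given point $p$ is not mysterious.

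\medskip
{\bf Case 1: $y(p)\neq0$, and $x(p),x'(p)$ are not both zero.} Apply
Lemma~\ref{lem:freeze}(b) to the vertex $s$ of $t$ or of $\mu_st$.

\medskip
{\bf Case 2: $y(p)=0$.} The first relation in \eqref{eq:exchange} shows that $x(p)$
and $x'(p)$ are nonzero. The second gives $M(p)x(p)=-N(p)$. Since one of $M,N$ is a
unit, both are nonzero at $p$.

If $y'(p)\neq0$, take the seed $\mu_ut$. There $s$ carries $x$, and its mutable
neighbors carry $y'$ and factors of $N$. If $y'(p)=0$, then $w(p)=(aN/x)(p)\neq0$, and
we take the seed $\mu_u\mu_st$. There $s$ carries $x'$, and its mutable neighbors
carry a unit times $w$ and factors of $M$. In both seeds, deleting $s$ from the
principal part leaves $\mu_u(Q-s)$, which is transparent. So
Lemma~\ref{lem:freeze}(b) applies.

\medskip
{\bf Case 3: $y(p)\neq0$ and $x(p)=x'(p)=0$.} By \eqref{eq:cover}, $p$ extends to
$A^\circ[x,x']$ and restricts to a point $q$ of $\Spec A^\circ$. By (i), $q$ is not
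mysterious.

Suppose first that $q$ lies in a cluster torus. After mutating away from $s$ and $u$,
we may assume that $x$ is the only variable of $t$ vanishing at $p$. These mutations
leave $x,x',y$ unchanged, and \eqref{eq:exchange} and \eqref{eq:w} hold for the new
seed, with new $M,N,y',w$. Then
\[
y'(p)=(N/y)(p)\neq0,\qquad w(p)=(bM/y)(p)\neq0,
\]
so $p$ lies in the cluster torus of $\mu_s\mu_ut$.

Suppose instead that $q$ is fixed by some $1\neq g\in\Aut(A^\circ)$. Extend $g$ by
rescaling $x$ in the unique way for which $Mx$ and $N$ are multiplied by the same
scalar. The condition of Lemma~\ref{lem:aut} then holds at $u$. It holds at $s$
because $g$ fixes $y$ and the frozen variables, and at the other vertices because
$g\in\Aut(A^\circ)$. So $g\in\Aut(A)$. We have $g(f)(p)=f(p)$ for $f\in A^\circ$, and
also for $f=x$ and $f=x'$, where both sides are zero. By \eqref{eq:cover}, $g$
fixes $p$.
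\end{proof}

\section{Deep loci for strips}\label{sec:strips}

\subsection{Forests}

We first recover the theorem of Neville and Simental on trees.

\begin{corollary}[cf.\ \cite{NS}]\label{cor:forest}
Every orientation of a forest, without multiple arrows, is transparent.
\end{corollary}

\begin{proof}
All orientations of a forest are related by mutations at sinks and sources, so we may
assume that each vertex is a sink or a source. A nonempty forest has an isolated
vertex or a leaf. Now induct on the number of vertices, using
Corollary~\ref{cor:isolated} or Proposition~\ref{prop:leaf}.
\end{proof}

\subsection{Strips with a tail}

Let $S_n$ be the quiver on $1,\dots,n$ with arrows $i\to i+1$ and $i+2\to i$. Here are
$S_7$ and its mutation $\mu_2S_7$:
\[
\begin{tikzcd}[column sep=tiny]
& 2\ar[dr] && 4\ar[ll]\ar[dr] && 6\ar[ll]\ar[dr] \\
1\ar[ur] && 3\ar[ll]\ar[ur] && 5\ar[ll]\ar[ur] && 7\ar[ll]
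\end{tikzcd}
\qquad\quad
\begin{tikzcd}[column sep=tiny]
& 2\ar[dl]\ar[rr] && 4\ar[dr] && 6\ar[ll]\ar[dr] \\
1 && 3\ar[ul] && 5\ar[ll]\ar[ur] && 7\ar[ll]
\end{tikzcd}
\]
For $j\in\{1,2\}$ with $j\leq n$, and for $l\geq0$, let $S_n(j,l)$ denote $S_n$ with a
\emph{tail} at $j$, that is, an arbitrarily oriented path starting at $j$ and passing
through $l$ new vertices.

\begin{proposition}\label{prop:strips}
Every quiver $S_n(j,l)$ is transparent.
\end{proposition}

\begin{proof}
We induct on $n+l$. By Corollary~\ref{cor:forest} we may assume $n\geq3$. In each case
below we check the hypotheses of Proposition~\ref{prop:leaf}.

\medskip
{\bf Case 1: $l\geq2$.} Take $Q=S_n(j,l)$ and let $s$ be the end of the tail. Then
$Q-s=S_n(j,l-1)$ and $Q-s-u=S_n(j,l-2)$. The vertex $u$ is a leaf of $Q-s$, hence a
sink or a source.

\medskip
{\bf Case 2: $l=1$.} Take $Q=S_n(j,1)$ and let $s$ be the end of the tail, so that
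$u=j$. Then $Q-s=S_n$, while $Q-s-u$ is a copy of $S_{n-1}$ if $j=1$, and of
$S_{n-2}(1,1)$ if $j=2$. For $j=1$, the mutation $\mu_2$ erases $3\to1$. For $j=2$, the
mutation $\mu_3$ erases $1\to2$ and, if $n\geq4$, also $4\to2$. Either way $u$ becomes
a leaf of $Q-s$.

\medskip
{\bf Case 3: $l=0$.} Take $Q=\mu_2S_n$, as in the picture. For $n\leq4$ this is a tree,
so let $n\geq5$, and take $s=1$ and $u=2$. Then $Q-s$ is a mutation of a copy of
$S_{n-1}$, and $Q-s-u$ is a copy of $S_{n-3}(2,1)$. After mutating $Q$ at $5$, the
arrows at $4$ are $2\to4$, $5\to4$ and $4\to3$. Mutating next at $4$ erases $3\to2$,
and $u$ becomes a leaf of $Q-s$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The quiver $Q_{0,l}$ is a path. For $k\geq1$, numbering the vertices
$d_k,c_k,d_{k-1},c_{k-1},\dots,d_1,c_1$ by $1,\dots,2k$ identifies $Q_{k,l}$ with
$S_{2k}(2,l)$. So every $Q_{k,l}$ is transparent, by Corollary~\ref{cor:forest} and
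Proposition~\ref{prop:strips}.

A cluster algebra of simply laced finite type has a seed whose principal part is an
oriented union of Dynkin diagrams \cite{FZ2}, so (1) is already contained in
Corollary~\ref{cor:forest}. For (2), the standard seeds of $\A(2,n)$ and $\A(3,n)$ have
principal parts $Q_{0,n-3}$ and $Q_{n-4,0}$; see \cite{Sco} and
\cite[Section 6.7]{FWZ}.
\end{proof}

\section{Deep loci for positive braids}\label{sec:braids}

This section, which is not needed for Theorem~\ref{thm:main}, applies
Proposition~\ref{prop:leaf} to a larger class of quivers.

\subsection{Brick quivers}

Let $\beta$ be a word in the letters $\sigma_1,\sigma_2,\dots$. A \emph{brick of level
$i$} is a pair $[a,b]$, where $a<b$ are the positions of two successive occurrences of
$\sigma_i$. The quiver $Q_\beta$ has the bricks as its vertices. Its arrows are
$[a,b]\to[b,c]$ within each level, and $[c,d]\to[a,b]$ whenever the two levels differ by
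$1$ and $a<c<b<d$. It is the principal part of the standard seed of the double
Bott--Samelson variety of $\beta$ \cite{SW}. For
$\beta=(\sigma_1\cdots\sigma_{m-1})^{n-m}$ it is the triangulated
$(m-1)\times(n-m-1)$ grid, which is the principal part of the standard seed of $\A(m,n)$.

Call two words \emph{equivalent} if they are related by braid relations, including
commutations, and cyclic rotations. We use the known fact that \emph{equivalent words
have mutation equivalent quivers}; see \cite{SW}, \cite[Section 12]{FPST} and
\cite[Section 3]{GSW}. The next lemma is also well known, compare
\cite[Proposition 7.9]{GL}.

\begin{lemma}\label{lem:square}
A word with a repeated letter is equivalent to a word of the form $\sigma_i^2\gamma$.
\end{lemma}

\begin{proof}
Choose an equivalent word whose sum of indices is least. It still has a repeated
letter, because equivalence preserves the length and the set of letters. Let $\sigma_j$
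be the repeated letter with largest index. Rotate so that $\sigma_{j+1}$, if it occurs,
comes first. Then no brick of level $j$ encloses a letter $\sigma_{j+1}$.

Take the least $i$ for which some brick of level $i$ encloses no $\sigma_{i+1}$. This
brick encloses at most one $\sigma_{i-1}$, by minimality of $i$. If it enclosed exactly
one, commutations would produce a factor $\sigma_i\sigma_{i-1}\sigma_i$, and a braid
relation would lower the sum of indices. So it encloses none, and commutations bring
its two ends together. Rotate them to the front.
\end{proof}

\subsection{Making a sink}

Let $e(v,v')$ be the number of arrows $v\to v'$ minus the number of arrows $v'\to v$.

\begin{lemma}\label{lem:sink}
Let the path $u_1\to\cdots\to u_r$ be a full subquiver of a quiver. Suppose that
\[
h_j(v):=e(v,u_1)+\cdots+e(v,u_j)\geq0
\]
for all $1\leq j\leq r$ and all vertices $v$ off the path. Then mutating at
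$u_2,\dots,u_r$, in this order, makes $u_1$ a sink.
\end{lemma}

\begin{proof}
For $r=1$ this is the hypothesis. For $r>1$, mutate at $u_2$. By induction, it is enough
to check the hypothesis for the new path $u_1\to u_3\to\cdots\to u_r$. The new sums for
$v=u_2$ are $1,0,\dots,0$. For any other $v$ off the path, the mutation adds $e(v,u_2)$
to $e(v,u_1)$ if it is negative, and otherwise to $e(v,u_3)$ (when $r\geq3$). So the new
sums are the old ones, with either $h_1(v)$ or $h_2(v)$ left out.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:braids}]
We show that $Q_\beta$ is transparent, by induction on the length of $\beta$. If no
letter is repeated, then $Q_\beta$ is empty. Otherwise we may assume
$\beta=\sigma_i^2\gamma$ by Lemma~\ref{lem:square}. The brick $s=[1,2]$ has no neighbors
in other levels, and $Q_\beta-s=Q_{\sigma_i\gamma}$. If $\sigma_i$ does not occur in
$\gamma$, then $s$ is isolated and Corollary~\ref{cor:isolated} applies. If it does, then
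$s$ is a leaf attached to the next brick $u$ of level $i$, and $Q_\beta-s-u=Q_\gamma$.
This gives condition (i) of Proposition~\ref{prop:leaf}.

For condition (ii), let $1=a_0<\cdots<a_r$ be the positions of $\sigma_i$ in
$\sigma_i\gamma$, and let $u_j=[a_{j-1},a_j]$, so that $u_1=u$. Off the path
$u_1\to\cdots\to u_r$, only bricks of level $i\pm1$ are adjacent to it. Let $v=[c,d]$ be
such a brick, and let $\chi$ be the indicator function of the interval $(c,d)$. By the
definition of the arrows, $e(v,u_j)=\chi(a_j)-\chi(a_{j-1})$. Since $\chi(a_0)=0$, we get
$h_j(v)=\chi(a_j)\geq0$. So Lemma~\ref{lem:sink}, applied in $Q_{\sigma_i\gamma}$, gives
(ii).
\end{proof}

\end{document}
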